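\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\bs}{\boldsymbol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\xb}{\bar{\mathbf{x}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{assumption}{Assumption}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

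\begin{document}

\title[Sharp Rates for High-Dimensional VAR]{Sharp Rates and Sample Sizes for High-Dimensional Vector Autoregressions with Weakly Dependent Innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider weakly sparse vector autoregressions with $n$ series, $T$ observations, martingale difference innovations and sub-Weibull($\alpha$) marginals, whose conditional second moments forget the past at rate $\exp(-ch^\gamma)$. For effective sparsity $s$ and moderate lag order, the minimax squared error in the worst equation is of order $s(\log n)^{1+2/\alpha}/T$. This rate is attainable once $T$ exceeds a constant times $s(\log n)^{1+2/\alpha+1/\gamma}$, and it is unattainable when $T$ is of smaller order. The LASSO attains it within a factor $(\log T)^2$ of this threshold. The results improve both the rate and the sparsity range in the oracle inequality of Masini, Medeiros and Mendes.
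\end{abstract}
\maketitle

\section{Introduction}

A vector autoregression (VAR) with $n$ series and $p$ lags has $np$ coefficients in each equation, often more than the number $T$ of observations. The usual remedy is to assume that few coefficients matter and to estimate each equation by the LASSO. In a stable Gaussian VAR with $s$ relevant coefficients per equation, the squared error is of order $s\log(np)/T$ as soon as $T\gtrsim s\log(np)$ \citep{BM}.

Economic and financial series have heavy tails and clustered volatility. \citet{MMM}, henceforth MMM, allow for both. Their innovations are sub-Weibull($\alpha$) martingale differences, restricted in their dependence only by an $L^1$ mixingale condition on the conditional covariances. Write $L$ for a quantity of order $\log(npT)$, and suppose for this discussion that $T$ is at most polynomial in $n$. For coefficients with $\sum_j|\beta_{i,j}|^q\le R_q$, Theorem 1 of MMM bounds the squared error by a multiple of $R_q\lambda^{2-q}$, where $\lambda\asymp L^{2/\alpha}\sqrt{L/T}$. It requires the effective sparsity $R_q\lambda^{-q}$ to be smaller than $\sqrt T$. Both the rate and the range are worse than in the Gaussian case. We determine how much of this loss is unavoidable.

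\subsection{Our Contributions}

Our assumptions are weaker than those of MMM. Let $\gamma$ be the exponent of the mixingale decay, and put
\[
\lambda_*=L^{1/\alpha}\sqrt{L/T},\qquad s=R_q\lambda_*^{-q},\qquad \kappa_0=L^{1+2/\alpha+1/\gamma}.
\]
For $p\lesssim L^{1/\gamma}$ the results are as follows.
\begin{enumerate}
\item The LASSO has squared error $O(R_q\lambda_*^{2-q})$ in all equations when $T\gtrsim s\kappa_0(\log T)^2$ (Theorem \ref{t:lasso}). The exponent $2/\alpha$ is halved, and the required sample size is linear rather than quadratic in $s$.
\item A LASSO restricted to a short, data-driven list of candidates has the same rate when $T\gtrsim s\kappa_0$ (Theorem \ref{t:list}).
\item No estimator has a better rate, and none has this rate when $T=o(s\kappa_0)$. Under the exact assumptions of MMM with $p$ fixed, the ordinary LASSO is rate optimal for every $R_q\ge1$ (Theorem \ref{t:lower} and Corollary \ref{c:minimax}).
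\item The factor $L^{1/\alpha}$ is due to exceptional equations. A weighted LASSO has the Gaussian rate in any given equation and on average. If fourth moments also forget the past, the ordinary LASSO has the Gaussian rate in all equations (Corollary \ref{c:gauss}).
\end{enumerate}

\subsection{Literature review}

Gaussian VARs are treated by \citet{BM} and \citet{KC}. Under sub-Weibull tails, the Gaussian rate has been obtained with stronger restrictions on dependence and with sample sizes superlinear in $s$. \citet{WLT} assume $\beta$-mixing and need $T$ to exceed a power of $s$ larger than one. \citet{HM} assume independent innovations, and their restricted eigenvalue bound needs $T\gtrsim(s\log np)^{2/\alpha}$ for $\alpha\le1$. \citet{KPS} obtain a fully data-driven penalty for finitely dependent innovations, with $T$ larger than $s^2$ times logarithms. \citet{ML} and \citet{ASW} relax the martingale difference condition. Like MMM, they control the Gram matrix entry by entry, which restricts $s$ to order $\sqrt T$ at best. \citet{WT} study robust estimators under finite moments and give lower bounds that are sharp up to logarithms.

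For independent bounded regressors, a nearly linear sample size is known to suffice \citep{RZ}. Our Proposition \ref{p:rsc} adapts to mixingales the level-set arguments, based on Maurey's empirical method, of \citet{Bo}, \citet{HR} and \citet{BDJR}. The sharp bound for independently sampled flat orthogonal matrices is due to \citet{BIK}.

The list in Theorem \ref{t:list} is produced by entropic mirror descent over shrinking balls. Multistage schemes for sparse estimation are due to \citet{ANW}, \citet{GW} and \citet{IBJP}, and \citet{FJL} treat dependent observations. We avoid restarts by keeping one relative entropy potential through all stages, a device that \citet{BIK} use in a different setting. That dependence can affect the required sample size rather than the rate of a well-specified regression is a theme of \citet{ZT}. Our lower bound uses a rare and persistent volatility regime, in the spirit of the martingale examples of \citet{LV}.

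\subsection{Organization of the Paper}

Section \ref{S:model} states the assumptions and Section \ref{S:ex} verifies them in examples. Section \ref{S:bounds} contains the upper and lower bounds, and Section \ref{S:disc} describes what remains open. The proofs are in the Appendix.

\subsection{Notation}

We write $|\bv|_r$ for the $\ell_r$ norm of a vector, $|\bv|_0$ for its number of nonzero entries, $\|Z\|_r$ for the $L^r$ norm of a random variable and $\|\cdot\|_{\max}$ for the largest absolute entry of a matrix. Relative entropy is denoted by $\KL$, and $0^0=0$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $K,\alpha,\gamma$ below and may change from line to line.

\section{Model setup and Assumptions}\label{S:model}

Let $\{\y_t:t\in\mathbb Z\}$ be an $\R^n$-valued process, adapted to a filtration $\{\F_t\}$, with
\[
\y_t=\bs A_1\y_{t-1}+\dots+\bs A_p\y_{t-p}+\bu_t .
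\]
We observe $\y_{1-p},\dots,\y_T$, where $T\ge3$. With $d=np$ and $\x_t=(\y_{t-1}',\dots,\y_{t-p}')'\in\R^d$, equation $i$ reads $y_{t,i}=\x_t'\be_i+u_{t,i}$. Fix $K\ge1$, $\alpha>0$ and $0<\gamma\le1$.

\begin{assumption}[B1]
The process $\{\y_t\}$ is covariance stationary and, for all $i,j$, $t'\le t$ and $h\ge1$,
\[
\E\big|\E[y_{t,i}y_{t',j}|\F_{t-h}]-\E[y_{t,i}y_{t',j}]\big|\le Kn^Ke^{-h^\gamma/K}.
\]
\end{assumption}

\begin{assumption}[B2]
$\E[\bu_t|\F_{t-1}]=\bs0$ for all $t$.
\end{assumption}

\begin{assumption}[B3]
$\Pr(|y_{t,i}|>x)\le2e^{-(x/K)^\alpha}$ for all $t$, $i$ and $x>0$.
\end{assumption}

Up to the value of $K$, (B3) is equivalent to $\|y_{t,i}\|_r\le Kr^{1/\alpha}$ for all $r\ge1$. It concerns single coordinates only. The polynomial factor in (B1) allows dependence to be measured in any of the usual norms on $\R^n$. The next two assumptions concern the regression.

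\begin{assumption}[B4]
For some $0\le q\le1$ and $R_q>0$, $\sum_j|\beta_{i,j}|^q\le R_q$ for all $i$.
\end{assumption}

\begin{assumption}[B5]
The smallest eigenvalue of $\bs\Gamma=\E[\x_t\x_t']$ is at least $\sigma^2>0$.
\end{assumption}

The following condition is used only where it is mentioned.

\begin{assumption}[B6]
$\E\big|\E[y_{t,i}^4|\F_{t-h}]-\E y_{t,i}^4\big|\le Kn^Ke^{-h^\gamma/K}$ for all $t$, $i$ and $h\ge1$.
\end{assumption}

For a failure probability $0<\delta\le1/2$, set $L=\log(npT/\delta)$ and define $\lambda_*$ and $\kappa_0$ as in the Introduction. To allow for any lag order, we also put
\[
\kappa=(p+L^{1/\gamma})L^{1+2/\alpha},\qquad
\tau=\min\bigg\{\frac{\kappa(\log T)^2}{T},\ L^{2/\alpha}\sqrt{\frac{L^{1+1/\gamma}}{T}}\bigg\}.
\]

\section{Examples}\label{S:ex}

\begin{example}[Mixingale innovations]\label{ex:mmm}
Let the VAR be stable, so that $\y_t=\sum_{k\ge0}\bs\Phi_k\bu_{t-k}$, and let $\bs\phi_{k,i}'$ be row $i$ of $\bs\Phi_k$. Let $\{\bu_t\}$ be a martingale difference sequence with constant covariance matrix $\bs\Sigma$. Suppose that, for some $H\ge1$ and $c>0$, we have $\Sigma_{ii}\le H$ and
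\begin{equation}\label{e:mmm}
\sum_{k\ge h}|\bs\phi_{k,i}|_1\le He^{-ch^\gamma},\qquad
\E\big|\E[u_{t,i}u_{t,j}|\F_{t-h}]-\Sigma_{ij}\big|\le He^{-ch^\gamma}\qquad(h\ge0).
\end{equation}
Expand $y_{t,i}y_{t',j}=\sum_{k,l}\bs\phi_{k,i}'\bu_{t-k}\bu_{t'-l}'\bs\phi_{l,j}$. The terms with $k\ge h/2$ contribute at most $2H^3e^{-c(h/2)^\gamma}$ to the left side of (B1). If $k<h/2$ and $t-k\ne t'-l$, the later of the two dates exceeds $t-h$, so the conditional and unconditional means both vanish. The remaining terms contribute at most $H^3e^{-c(h/2)^\gamma}$. Hence (B1) holds whenever $H$ is at most polynomial in $n$.

Up to the values of the constants, Assumptions (A1)--(A3) of MMM are these conditions with $H$ fixed, together with $\|u_{t,i}\|_r\le Hr^{1/\alpha}$ and the requirement that the eigenvalues of $\bs\Sigma$ lie in $[1/H,H]$. MMM state their conditions for linear combinations with $\ell_1$ norm at most one, which is equivalent by the triangle inequality. They also allow two decay exponents, of which we take the smaller. Minkowski's inequality gives (B3), and their (A4) and (A5) give (B4) and (B5). Thus their assumptions imply (B1)--(B5).
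\end{example}

\begin{example}[Rows with large $\ell_1$ norm]\label{ex:l2}
Suppose that the first inequality in \eqref{e:mmm} holds only for the $\ell_2$ norm, with $H$ fixed, and that $\|\bb'\bu_t\|_r\le Hr^{1/\alpha}$ whenever $|\bb|_2\le1$. Minkowski's inequality again gives (B3), and Example \ref{ex:mmm} applies with $\sqrt nH$ in place of $H$. Here $|\be_i|_1$ may grow with $n$ even if $p=1$, which MMM exclude.
\end{example}

\begin{example}[Strong mixing innovations]\label{ex:mix}
In the setting of MMM or of Example \ref{ex:l2}, let $\{\bu_t\}$ be strong mixing with coefficients at most $He^{-ch^\gamma}$, and let $\{\F_t\}$ be its natural filtration. If $a$ is the strong mixing coefficient between $Z$ and a $\sigma$-field $\F$, then $\E|\E[Z|\F]-\E Z|\le6\sqrt a\|Z\|_2$ \citep[Theorem 14.2]{Da}. Taking $Z=u_{t,i}u_{t,j}$ gives the second inequality in \eqref{e:mmm}, with other constants. Now take $Z=(\sum_{k<h/2}\bs\phi_{k,i}'\bu_{t-k})^4$. By H\"older's inequality, $\|Z-y_{t,i}^4\|_1\le CH^8e^{-c(h/2)^\gamma}$, so (B6) holds as well. This covers the processes studied by \citet{KPS}.
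\end{example}

\section{LASSO estimation bounds}\label{S:bounds}

For a set of dates $I\subseteq\{1,\dots,T\}$, a penalty $\lambda>0$ and weights $w_j\ge1$, let
\begin{equation}\label{e:obj}
F_i(\bb)=\frac1{|I|}\sum_{t\in I}(y_{t,i}-\x_t'\bb)^2+\lambda\sum_{j=1}^dw_j|b_j|.
\end{equation}
Unless stated otherwise, $I=\{1,\dots,T\}$. The LASSO $\widehat\be_i$ is any minimizer of $F_i$ with unit weights. The weighted LASSO $\widehat\be{}^{w}_i$ is any minimizer with weights
\[
w_{i,j}=\Big(1+\frac1T\sum_{t=1}^Ty_{t,i}^2x_{t,j}^2\Big)^{1/2}.
\]
Apart from the added one, these are the initial loadings of \citet{KPS}, which go back to \citet{BCCH}.

Write $|\bv|_I^2=|I|^{-1}\sum_{t\in I}(\x_t'\bv)^2$ and $|\bv|_\Gamma^2=\bv'\bs\Gamma\bv$. As in \citet{NRWY} and MMM, the analysis rests on two conditions.

\begin{definition}[Deviation Bound (DB)]
DB holds for equation $i$ if $\big|\,|I|^{-1}\sum_{t\in I}x_{t,j}u_{t,i}\big|\le\lambda w_j/4$ for all $j$.
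\end{definition}

\begin{definition}[Restricted Strong Convexity (RSC)]
A vector $\bv$ satisfies RSC with tolerance $a$ if $|\bv|_\Gamma^2\le96|\bv|_I^2+a|\bv|_1^2$.
\end{definition}

The first lemma is the standard deterministic argument, in a form that allows for weights and approximate minimizers.

\begin{lemma}\label{l:det}
Suppose that (B5) holds and that DB holds for equation $i$. Let $\eta\ge\lambda/\sigma^2$ and $D\ge0$, and let $s>0$ satisfy $s\ge\eta^{-q}\sum_jw_j^{2-q}|\beta_{i,j}|^q$. If $F_i(\be_i+\bv)\le F_i(\be_i)+D\lambda s\eta$ and $\bv$ satisfies RSC with tolerance $\sigma^2/(64s)$, then
\[
|\bv|_2^2\le C_Ds\eta^2,\qquad|\bv|_1\le C_Ds\eta,\qquad|\bv|_I^2\le C_D\lambda s\eta,
\]
where $C_D$ depends only on $D$.
\end{lemma}

To verify DB, we bound only one factor of $x_{t,j}^2u_{t,i}^2$ by its maximum. The other factor averages out by (B1). This is what halves the exponent of MMM.

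\begin{proposition}[Deviation Bound]\label{p:db}
Suppose that (B1)--(B3) hold and $T\ge\kappa_0$. With probability at least $1-\delta/2$, the following hold for all $i,j$.
\begin{enumerate}
\item[(i)] $|T^{-1}\sum_tx_{t,j}u_{t,i}|\le C\lambda_*$ and $w_{i,j}\le CL^{1/\alpha}$.
\item[(ii)] If $T\ge L^{2/\alpha}\kappa_0$, then $|T^{-1}\sum_tx_{t,j}u_{t,i}|\le Cw_{i,j}\sqrt{L/T}$. If (B6) holds as well, then $w_{i,j}\le C$.
\end{enumerate}
\end{proposition}

The obstacle to RSC is that (B1) says nothing about functions of the data other than quadratic ones. We therefore compare the Gram matrix with an average of its conditional expectations given the distant past. This comparison holds for every bounded adapted sequence. Assumption (B1) enters only afterwards, to replace the conditional expectations by $\bs\Gamma$.

\begin{proposition}[Restricted Strong Convexity]\label{p:rsc}
Suppose that (B1)--(B3) hold and $T\ge\kappa_0$. With probability at least $1-\delta/2$, every $\bv\in\R^d$ satisfies RSC with tolerance $C\tau$.
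\end{proposition}

\begin{theorem}\label{t:lasso}
Suppose that (B1)--(B5) hold and $T\ge\kappa_0$. There is a constant $C$ such that, if
\begin{equation}\label{e:cond}
\lambda\ge C\lambda_*,\qquad\eta\ge\lambda/\sigma^2,\qquad C\tau R_q\eta^{-q}\le\sigma^2,
\end{equation}
then with probability at least $1-\delta$, for all $i=1,\dots,n$,
\[
|\widehat\be_i-\be_i|_2^2\le CR_q\eta^{2-q},\qquad
|\widehat\be_i-\be_i|_1\le CR_q\eta^{1-q},\qquad
|\widehat\be_i-\be_i|_I^2\le C\lambda R_q\eta^{1-q}.
\]
\end{theorem}

The choice $\eta=\lambda/\sigma^2$ gives a bound of the same form as that of MMM, with the smaller penalty $\lambda\asymp\lambda_*$. For $\sigma$ fixed, and up to logarithms, the effective sparsity may be as large as $\max\{T/p,\sqrt T\}$. No upper bound on $p$ is needed. The next result recovers the rate $R_q(L/T)^{1-q/2}$ of Gaussian regression \citep{RWY}.

\begin{corollary}\label{c:gauss}
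Suppose that (B1)--(B5) hold and $T\ge L^{2/\alpha}\kappa_0$.
\begin{enumerate}
\item[(i)] Let $\lambda\ge C\sqrt{L/T}$, $\eta\ge\lambda/\sigma^2$ and $CL^{2/\alpha}\tau R_q\eta^{-q}\le\sigma^2$. There are random variables $W_i\ge0$ with $\E W_i\le C$ such that, with probability at least $1-\delta$, for all $i$,
\[
|\widehat\be{}^{w}_i-\be_i|_2^2\le CW_iR_q\eta^{2-q}\qquad\text{and}\qquad W_i\le CL^{(2-q)/\alpha}.
\]
\item[(ii)] Under (B6), Theorem \ref{t:lasso} holds with $\sqrt{L/T}$ in place of $\lambda_*$.
\end{enumerate}
\end{corollary}

By part (i) and Markov's inequality, the weighted LASSO has the Gaussian rate in any given equation and on average over equations. In the worst equation it keeps the rate of Theorem \ref{t:lasso}. Part (ii) gives the Gaussian rate for the processes in Example \ref{ex:mix}, with a sample size nearly linear in the sparsity for every $\alpha>0$.

\subsection{Optimality}

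The factor $(\log T)^2$ in $\tau$ comes from requiring RSC for all vectors. It disappears if \eqref{e:obj} is minimized over a list of $O(T)$ candidates computed from the first half of the sample. The list is constructed in Appendix \ref{a:list}.

\begin{theorem}\label{t:list}
Suppose that (B1)--(B5) hold with $\sigma^2=1/K$. Let $\eta\ge\lambda_*$ and $s=R_q\eta^{-q}\ge1$. There are constants $c,C$ such that, if $s\kappa\le cT$, then estimators $\widetilde\be_i$ depending only on the data and on $K,\alpha,\gamma,\delta,\eta,s$ satisfy
\[
\max_i|\widetilde\be_i-\be_i|_2^2\le CR_q\eta^{2-q}
\]
with probability at least $1-\delta$.
\end{theorem}

In the lower bound, one randomly chosen group of series moves only during occasional long spells of high volatility. Its covariance matrix is the same as it would be without the spells. Since any given group is unlikely to be chosen, such behavior is compatible with (B1) and (B3).

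\begin{theorem}\label{t:lower}
Fix $0<\varepsilon<1$. There are $K_0=K_0(\alpha)\ge4$ and positive constants $c,n_0$, depending on $\alpha,\gamma,\varepsilon$, with the following property. Let $n\ge n_0$ and $T\ge p\vee(\log n)^{1/\gamma}$. Let an integer $1\le k\le n^{1-\varepsilon}$ and a number $a>0$ satisfy $ka^2\le1/16$ and
\begin{equation}\label{e:fano}
T\log\big(1+ka^2(\log n)^{1/\gamma}\big)\le ck(\log n)^{1+2/\alpha+1/\gamma}.
\end{equation}
Then, for any estimators $\check\be_i$, there is a VAR($p$) process for which
\[
\Pr\Big(\max_i|\check\be_i-\be_i|_2^2\ge ka^2/4\Big)\ge1/2
\]
and (B1)--(B5) hold with $K=K_0$, $R_q=ka^q$ and $\sigma^2=1/4$. If $ka\le1$, the process also satisfies (A1)--(A3) of MMM, with constants depending only on $\alpha$.
\end{theorem}

For a class of processes, let $\mathfrak R$ be the infimum of all $r$ such that some estimator has $\max_i|\check\be_i-\be_i|_2^2\le r$ with probability at least $3/4$ throughout the class.

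\begin{corollary}\label{c:minimax}
Fix $\alpha,\gamma,q$, $0<\varepsilon<1$ and $\delta=1/4$. Let $n\to\infty$, with $R_q\ge1$, $\log T=O(\log n)$, $p=O((\log n)^{1/\gamma})$ and $T\ge p\vee(\log n)^{1/\gamma}$. Put $s=R_q\lambda_*^{-q}$.
\begin{enumerate}
\item[(i)] Consider the class (B1)--(B5) with fixed $K\ge K_0$ and $\sigma^2=1/K$. Suppose that $s\le n^{1-\varepsilon}$ and $s\lambda_*^2\to0$. If $s\kappa_0\le cT$ for a small enough constant $c$, then
\[
\mathfrak R\asymp R_q\lambda_*^{2-q}\asymp R_q\bigg(\frac{(\log n)^{1+2/\alpha}}T\bigg)^{1-q/2}.
\]
If $s\kappa_0/T\to\infty$, then $\mathfrak R/(R_q\lambda_*^{2-q})\to\infty$.
\item[(ii)] Consider the class (A1)--(A5) of MMM, with $p$ fixed and with fixed constants that admit the processes of Theorem \ref{t:lower} with $ka\le1$. If $(\log n)^C\le T\le n^{2-\varepsilon}$ for a large enough constant $C$, then
\[
\mathfrak R\asymp\min\{R_q\lambda_*^{2-q},\lambda_*\},
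\]
and the LASSO with $\lambda=C\lambda_*$ attains this rate.
\end{enumerate}
\end{corollary}

The second term in part (ii) appears because (A1) bounds $|\be_i|_1$ when $p$ is fixed. An effective sparsity beyond $\sqrt T$ therefore matters chiefly in wider classes, such as that of Example \ref{ex:l2}.

\section{Discussion}\label{S:disc}

MMM attributed the gap between their penalty and that of \citet{WLT} to the concentration inequalities available without mixing. Half of the exponent in that gap can be removed. The other half is a feature of the model, and no estimator avoids it in the worst equation. The dependence exponent $\gamma$ does not enter the rate, but it does enter the sample size from which the rate is attainable.

Three questions remain open. First, in the class (B1)--(B5) we do not know whether the ordinary LASSO needs any part of the factor $(\log T)^2$. Theorem \ref{t:list} reaches the exact threshold with a different estimator, which requires knowledge of $s$. Second, we do not claim that the dependence of $\kappa$ on $p$ is optimal when $p$ is much larger than $L^{1/\gamma}$. Third, like MMM, we assume a correctly specified conditional mean, and we have not determined the sharp rates without (B2).

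\appendix
\numberwithin{equation}{section}

\section{Proof of main results}

With the constant $C_0\ge1$ of Lemma \ref{l:good}, put
\begin{gather*}
M=C_0L^{1/\alpha},\qquad m_0=\lceil C_0L^{1/\gamma}\rceil,\qquad m=m_0+p,\\
\xb_t=\x_t\one\{|\x_t|_\infty\le M\},\qquad\nu_{t,i}=u_{t,i}^2+\E[u_{t,i}^2|\F_{t-1}].
\end{gather*}
Then $m_0M^2L\le C\kappa_0$ and $mM^2L\le C\kappa$. The event $\G$ and its properties (a)--(f) are given in Lemma \ref{l:good}. On $\G$ we have $\xb_t=\x_t$ for $1\le t\le T$.

\subsection{Proof of Lemma \ref{l:det}}

Drop the index $i$ and let $S=\{j:|\beta_j|>w_j\eta\}$. The condition on $s$ gives $\sum_{j\in S}w_j^2\le s$ and $\sum_{j\notin S}w_j|\beta_j|\le s\eta$. Expand $F(\be+\bv)-F(\be)$, and use DB together with $|\beta_j+v_j|-|\beta_j|\ge|v_j|-2\min(|v_j|,|\beta_j|)$. With $D'=1+D/2$, this gives
\begin{equation}\label{e:basic}
|\bv|_I^2+\tfrac\lambda2|\bv|_1\le2\lambda\sum_jw_j\min(|v_j|,|\beta_j|)+D\lambda s\eta\le2\lambda\big(\sqrt s|\bv|_2+D's\eta\big).
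\end{equation}
In particular, $|\bv|_1^2\le32(s|\bv|_2^2+D'^2s^2\eta^2)$. By (B5), RSC and $\lambda\le\sigma^2\eta$,
\[
|\bv|_2^2\le192\eta\big(\sqrt s|\bv|_2+D's\eta\big)+\tfrac12\big(|\bv|_2^2+D'^2s\eta^2\big).
\]
Hence $|\bv|_2^2\le C_Ds\eta^2$. The other two bounds follow from \eqref{e:basic}.\qed

\subsection{Proof of Proposition \ref{p:db}}

Let $V_{i,j}=\sum_t\bar x_{t,j}^2\nu_{t,i}$. Apply Lemma \ref{l:mart} with $z=CL$ and $a_t=\pm2^{-l}\sqrt{L/T}\,\bar x_{t,j}$, for all $i,j$ and $l=0,\dots,\lceil\log_2M\rceil$. Outside an event of probability $\delta/4$, for all these indices,
\[
\Big|\sum_t\bar x_{t,j}u_{t,i}\Big|\le C\sqrt{LT}\,\big(2^{-l}V_{i,j}/T+2^l\big).
\]
On $\G$, properties (a) and (c) give $V_{i,j}\le CM^2T$ and $w_{i,j}^2\le CM^2$. We can therefore choose $2^l$ within a constant factor of $(1+V_{i,j}/T)^{1/2}$, which yields
\[
\Big|\frac1T\sum_tx_{t,j}u_{t,i}\Big|\le C\sqrt{L/T}\,(1+V_{i,j}/T)^{1/2}.
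\]
Part (i) follows, and part (ii) follows from (e) and (f). Setting $a_t=0$ for $t\notin I$ proves the first bound in (i) also for averages over a fixed set $I$ with $|I|\ge T/4$.\qed

\subsection{Proof of Proposition \ref{p:rsc}}

Property (d) gives RSC with tolerance a constant times the second term in $\tau$. It remains to obtain the first term. For $l=0,\dots,J$, where $J=\lceil\log_4T\rceil$, put
\[
\epsilon_l=2^{-l}M,\qquad k_l=\lceil2\cdot4^l\log(2T)\rceil.
\]
Let $\mathcal V_l$ be the set of averages of $k_l$ signed coordinate vectors of $\R^d$, with repetition allowed. It is not random and has at most $(2d)^{k_l}$ elements. Let $\Pi_t$ be a regular conditional distribution of $\xb_t$ given $\F_{t-m}$. Apply the first inequality of Lemma \ref{l:delay} to indicators, with delay $m$ and $z=Ck_lL$, and take a union bound. Outside an event of probability $\delta/4$, for all $l$ and all $\bb\in\mathcal V_l$,
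\begin{equation}\label{e:net}
\sum_t\Pi_t\{\x:|\x'\bb|>2\epsilon_l\}\le2\sum_t\one\{|\xb_t'\bb|>2\epsilon_l\}+Cmk_lL.
\end{equation}

Fix an outcome for which \eqref{e:net} holds, and any $\bv$ with $|\bv|_1=1$. Draw $k_l$ independent vectors, each equal to $\operatorname{sign}(v_j)$ times the $j$th coordinate vector with probability $|v_j|$. Their average $\bb$ lies in $\mathcal V_l$. For every $\x$ with $|\x|_\infty\le M$, Hoeffding's inequality gives $\Pr_{\bb}(|\x'(\bb-\bv)|>\epsilon_l)\le1/T$. Therefore
\[
\one\{|\x'\bv|>3\epsilon_l\}-1/T\le\Pr\nolimits_{\bb}(|\x'\bb|>2\epsilon_l)\le\one\{|\x'\bv|>\epsilon_l\}+1/T .
\]
Averaging \eqref{e:net} over $\bb$ gives
\begin{equation}\label{e:level}
\sum_t\Pi_t\{\x:|\x'\bv|>3\epsilon_l\}\le2\sum_t\one\{|\xb_t'\bv|>\epsilon_l\}+Cmk_lL.
\end{equation}
Every real $a$ with $|a|\le M$ satisfies
\[
\sum_l\epsilon_l^2\one\{|a|>\epsilon_l\}\le\tfrac43a^2,\qquad
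a^2\le36\sum_l\epsilon_l^2\one\{|a|>3\epsilon_l\}+9\epsilon_J^2 .
\]
Moreover, $\epsilon_J^2\le M^2/T$ and $\epsilon_l^2k_l\le CM^2\log T$. Multiplying \eqref{e:level} by $36\epsilon_l^2$ and summing over $l$, we obtain
\[
\sum_t\bv'\E[\xb_t\xb_t'|\F_{t-m}]\bv\le96\sum_t(\xb_t'\bv)^2+CmM^2L(\log T)^2 .
\]
On $\G$ the left side is at least $T|\bv|_\Gamma^2-1$, by (b). Divide by $T$ and use homogeneity in $\bv$.\qed

\subsection{Proof of Theorem \ref{t:lasso} and Corollary \ref{c:gauss}}

Work on the events of Propositions \ref{p:db} and \ref{p:rsc}. Under \eqref{e:cond}, Lemma \ref{l:det} applies to every equation with unit weights, $D=0$ and $s=R_q\eta^{-q}$. This proves the theorem. Part (ii) of the corollary follows in the same way from Proposition \ref{p:db}(ii).

For part (i), let $W_i=R_q^{-1}\sum_jw_{i,j}^{2-q}|\beta_{i,j}|^q$. By (B3), $\E w_{i,j}^2\le C$, so $\E W_i\le C$. Proposition \ref{p:db} gives DB with weights $w_{i,j}$, and also $W_i\le CL^{(2-q)/\alpha}$. Apply Lemma \ref{l:det} with $D=0$ and $s=W_iR_q\eta^{-q}$, letting $s\downarrow0$ if $W_i=0$.\qed

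\subsection{Proof of Theorem \ref{t:list}}\label{a:list}

Fix an equation and drop its index. We take $c\le1$, so that $T\ge\kappa_0$. Lemmas \ref{l:delay} and \ref{l:mart} are used with $z=CL$, which is enough for a union bound over all equations and all candidates with total probability $\delta/2$. The proof involves a large constant $A\ge1$. The constants $C$ do not depend on $A$, and $c$ is chosen after $A$.

By (B2), (B3) and (B5), $|\be|_2^2\le K\E y_t^2\le\theta_0^2$ for a constant $\theta_0$. Put $\theta_*=A\sqrt s\eta$. If $2\theta_*>\theta_0$, the estimator $\bs0$ suffices. Otherwise let $J=\lfloor\log_2(\theta_0/\theta_*)\rfloor\ge1$ and $\mathcal A=\eta\mathbb Z\cap[-2\theta_0,2\theta_0]$. Since $\eta\ge T^{-1/2}$, we have $4^J\le CT$ and $|\mathcal A|\le C\sqrt T$.

Let $N$ be the largest multiple of $2J$ not exceeding $T/(4m)$. For small $c$ we have $T/(4m)\ge2J$, so $N\ge T/(8m)$. Round $r=1,\dots,N$ uses the dates $I_r=\{(2r-1)m+1,\dots,2rm\}$. The rounds are grouped into $2J$ consecutive epochs of equal length.

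\medskip\noindent\textbf{a) The estimator.}
Let $\mathcal K(\bc,\theta)$ be the convex set of laws $P$ of a vector $\bb\in\mathcal A^d$ such that
\[
\E_P|\bb|_0\le s,\qquad\E_P|\bb-\bc|_2^2\le2\theta^2 .
\]
Each string $\omega\in\{0,1\}^{2J}$ defines a run. The run starts with center $\bs0$, radius $\theta_0$ and the product law $\widetilde P_1$ under which each coordinate is zero with probability $1-1/(2d)$ and is otherwise uniform on $\mathcal A\setminus\{0\}$. Round $r$, with current center $\bc_r$ and radius $\theta_r$, has three steps.
\begin{enumerate}
\item Let $P_r$ minimize $\KL(P\|\widetilde P_r)$ over $\mathcal K(\bc_r,\theta_r)$, and let $\bs\mu_r$ be its mean.
\item Put $\rho_r=AsL/(N\theta_r^2)$ and $\mathbf g_r=m^{-1}\sum_{t\in I_r}\xb_t(\xb_t'\bs\mu_r-y_t)$.
\item Put $\widetilde P_{r+1}(\bb)\propto P_r(\bb)\prod_j\exp(\zeta_j-\zeta_j^2/2)$, where $\zeta_j=-\rho_rg_{r,j}(b_j-c_{r,j})$.
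\end{enumerate}
At the end of epoch $e$, if $\omega_e=1$, the center moves to the average of the $\bs\mu_r$ in that epoch and the radius is halved. At the $J$th halving the run stops and returns its center. A run returns $\bs0$ if it has fewer than $J$ halvings, or if the minimum in step 1 is not finite.

The $4^J$ outputs form the list. The estimator $\widetilde\be$ minimizes \eqref{e:obj} over the list, with unit weights, $I=\{(2N+1)m+1,\dots,T\}$ and $\lambda=C_1\eta$ for a large constant $C_1\ge1$. Note that $|I|\ge T/4$.

All the laws in a run are product laws. Indeed, replacing $P$ by the product of its marginals preserves the constraints and does not increase its relative entropy with respect to a product law. We shall also use the Pythagorean inequality for relative entropy projections onto convex sets \citep{Cs}, which gives
\begin{equation}\label{e:pyth}
\KL(Q\|P_r)\le\KL(Q\|\widetilde P_r)\qquad\text{for all }Q\in\mathcal K(\bc_r,\theta_r).
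\end{equation}

\medskip\noindent\textbf{b) A distinguished run.}
Let $Q$ be the law obtained by rounding each $\beta_j$ independently and without bias to a neighboring point of $\eta\mathbb Z$. Since $\sum_j\min(1,|\beta_j|/\eta)\le s$,
\[
\E_Q|\bb|_0\le s,\qquad\E_Q|\bb-\be|_2^2\le s\eta^2,\qquad
\KL(Q\|\widetilde P_1)\le1+s\log(2d|\mathcal A|)\le CsL.
\]
Consider the run in which $\omega_e=1$ exactly when the epoch average $\bar{\bs\mu}$ and the current radius $\theta$ satisfy $|\bar{\bs\mu}-\be|_\Gamma^2\le\theta^2/(4K)$. This string is random, but its output is always on the list.

By (B5) and induction, $|\bc_r-\be|_2\le\theta_r$ along this run. As $\theta_r\ge\theta_*$, we have $Q\in\mathcal K(\bc_r,\theta_r)$. By \eqref{e:pyth} and induction, $\KL(Q\|\widetilde P_r)$ stays finite, so step 1 never fails. The objects $P_r,\bc_r,\theta_r$, and the event that round $r$ is reached, are $\F_{2(r-1)m}$-measurable. Below, sums over $r$ include only the rounds that are reached.

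Put $\bv_r=\bs\mu_r-\be$. For independent $\bb\sim P_r$ and $\tilde\bb\sim Q$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:l1}
|\bv_r|_1^2\le\E|\bb-\tilde\bb|_0\;\E|\bb-\tilde\bb|_2^2\le16s\theta_r^2 .
\end{equation}
From $N\ge T/(8m)$ and $\theta_r^2\ge A^2s\lambda_*^2$ we get $\rho_r\theta_r^2\le8AsLm/T$ and $\rho_r\le Cm/(AM^2)$. Taking $A$ large and then $c$ small, we have
\begin{equation}\label{e:step}
\rho_r\theta_r^2M^2\le\frac1{16},\qquad\frac{\rho_rM^2}m\le\frac12,\qquad\frac{\rho_r^2\theta_r^2}{m^2}\le\frac{CsL}{M^2T}.
\end{equation}

\medskip\noindent\textbf{c) The entropy inequality.}
Let
\[
\pi_{r,j}=\frac{\E_{P_r}(b_j-c_{r,j})^2+\E_Q(b_j-c_{r,j})^2}{4\theta_r^2},\qquad\text{so that}\quad\sum_j\pi_{r,j}\le1 .
\]
By \eqref{e:pyth} and \eqref{e:elem},
\begin{align*}
\KL(Q\|\widetilde P_{r+1})-\KL(Q\|\widetilde P_r)
&\le\sum_j\Big[\log\E_{P_r}e^{\zeta_j-\zeta_j^2/2}-\E_Q(\zeta_j-\zeta_j^2/2)\Big]\\
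&\le-\rho_r\mathbf g_r'\bv_r+2\rho_r^2\theta_r^2\sum_j\pi_{r,j}g_{r,j}^2 .
\end{align*}
Put $E_r=m^{-1}\sum_{t\in I_r}(\xb_t'\bv_r)^2$ and $\mathbf S_r=\sum_{t\in I_r}\xb_tu_t$. Since $\xb_t$ is either $\x_t$ or $\bs0$, we have $\mathbf g_r=m^{-1}\sum_{t\in I_r}\xb_t(\xb_t'\bv_r-u_t)$. Hence $\mathbf g_r'\bv_r=E_r-\mathbf S_r'\bv_r/m$ and $g_{r,j}^2\le2M^2E_r+2S_{r,j}^2/m^2$. Sum over $r$, and use \eqref{e:step} and $\KL\ge0$:
\begin{equation}\label{e:regret}
\frac34\sum_r\rho_rE_r\le CsL+\sum_r\frac{\rho_r}m\mathbf S_r'\bv_r+\frac{CsL}{M^2T}\sum_{r,j}\pi_{r,j}S_{r,j}^2 .
\end{equation}

\medskip\noindent\textbf{d) Bounding the noise.}
Apply Lemma \ref{l:mart} with $a_t=\rho_r\xb_t'\bv_r/m$ for $t\in I_r$ and $a_t=0$ at all other dates. On $\G$, property (a) and \eqref{e:step} give
\[
\sum_r\frac{\rho_r}m\mathbf S_r'\bv_r\le\frac{M^2}{2m}\sum_r\rho_r^2E_r+z\le\frac14\sum_r\rho_rE_r+z .
\]

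For the last term of \eqref{e:regret} we use the method of mixtures \citep{DKL}. Let $V_{r,j}=\sum_{t\in I_r}\bar x_{t,j}^2\nu_t$ and $H=mM^4$. By Lemma \ref{l:mart}, for each real $a$ the variable $\exp(aS_{r,j}-a^2V_{r,j}/2)$ has conditional mean at most one given $\F_{2(r-1)m}$. Its integral over $a\sim\mathsf N(0,1/H)$ is
\[
\Big(1+\frac{V_{r,j}}H\Big)^{-1/2}\exp\Big(\frac{S_{r,j}^2}{2(H+V_{r,j})}\Big)\ge e^{Y_{r,j}},\qquad
Y_{r,j}=\frac{S_{r,j}^2}{2(H+V_{r,j})}-\frac{V_{r,j}}{2H}.
\]
The weights $\pi_{r,j}$ are $\F_{2(r-1)m}$-measurable and sum to at most one. By convexity, $\exp(\sum_j\pi_{r,j}Y_{r,j})$ also has conditional mean at most one. Multiplying over $r$ and using Markov's inequality, we find that $\sum_{r,j}\pi_{r,j}Y_{r,j}\le z$ outside an event of probability $e^{-z}$. On $\G$ we have $V_{r,j}\le H$, and so by (c)
\[
\sum_{r,j}\pi_{r,j}S_{r,j}^2\le4Hz+2M^2\sum_t\nu_t\le CM^2T .
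\]
Inserting both bounds in \eqref{e:regret} gives $\sum_r\rho_rE_r\le CsL$.

\medskip\noindent\textbf{e) The list contains a good candidate.}
Let $Z_t=\rho_r(\xb_t'\bv_r)^2/m$ for $t\in I_r$ and $Z_t=0$ at all other dates. By \eqref{e:l1} and \eqref{e:step}, $\rho_rM^2|\bv_r|_1^2\le s$, so $Z_t\le s/m$. For $t\in I_r$, both $\rho_r$ and $\bv_r$ are $\F_{t-m}$-measurable. Property (b) and Lemma \ref{l:delay} give
\[
\sum_r\rho_r|\bv_r|_\Gamma^2\le s+\sum_t\E[Z_t|\F_{t-m}]\le s+2\sum_r\rho_rE_r+2sz\le CsL .
\]
Equivalently, $N^{-1}\sum_r|\bv_r|_\Gamma^2/\theta_r^2\le C/A$. By Jensen's inequality, each epoch without a halving contributes more than $1/(8KJ)$ to the left side. For $A>8KC$ there are thus fewer than $J$ such epochs, and the run completes $J$ halvings. The radius in its last epoch is at most $4\theta_*$. Its output $\bb^*$ therefore satisfies
\begin{equation}\label{e:cand}
|\bb^*-\be|_\Gamma^2\le4\theta_*^2,\qquad|\bb^*-\be|_1\le16\sqrt s\,\theta_* .
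\end{equation}

\medskip\noindent\textbf{f) Selection.}
For each fixed string, the output $\bb$ is $\F_{2Nm}$-measurable. Put $\bv=\bb-\be$ and apply Lemma \ref{l:delay} to $(\xb_t'\bv)^2/|\bv|_1^2$, $t\in I$, with $0/0=0$. Together with (b), this shows that every member of the list satisfies
\[
|\bv|_\Gamma^2\le2|\bv|_I^2+\frac{C\kappa}T|\bv|_1^2,\qquad
|\bv|_I^2\le2|\bv|_\Gamma^2+\frac{C\kappa}T|\bv|_1^2 .
\]
For small $c$, the first inequality gives RSC with tolerance $1/(64Ks)$. For large $C_1$, DB holds on $I$ in all equations outside a further event of probability $\delta/4$, by the proof of Proposition \ref{p:db}. The second inequality and \eqref{e:cand} then give
\[
F(\widetilde\be)-F(\be)\le F(\bb^*)-F(\be)\le|\bb^*-\be|_I^2+\tfrac32\lambda|\bb^*-\be|_1\le CA^2s\eta^2 .
\]
Lemma \ref{l:det}, with the same $s$ and with $K\lambda$ in place of $\eta$, completes the proof.\qed

\subsection{Proof of Theorem \ref{t:lower}}

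In this proof, $C$ may depend on $\varepsilon$. Put
\[
\theta^2=ka^2,\quad G=\lfloor n^{\varepsilon/2}\rfloor,\quad D=\lfloor n^{\varepsilon/2}/2\rfloor,\quad M_1=(\log G)^{1/\alpha},\quad m_1=\lfloor(\log G)^{1/\gamma}\rfloor .
\]
For large $n$ we have $M_1\ge1$, $1\le m_1\le T$ and $G(kD+1)\le n$.

\medskip\noindent\textbf{a) The processes.}
Split $kD$ coordinates into $k$ bins of size $D$. Consider the vectors with one entry equal to $a$ in each bin and zeros elsewhere. At most $2^kD^{k/2}$ of them differ from a given one in fewer than $k/2$ bins. A greedy choice thus yields a set $\mathcal B$ of at least $(D/4)^{k/2}$ such vectors, at pairwise Euclidean distance at least $\theta$.

For $\bb\in\mathcal B$, let $U_\bb$ be the uniform law on $\{\bz\in\{-1,1\}^{kD}:|\bb'\bz|\le1\}$. Under the uniform law on the whole cube, $\Pr(|\bb'\bz|>1)\le\theta^2\le1/16$ and $\E(\bv'\bz)^4\le3|\bv|_2^4$. By the Cauchy--Schwarz inequality, the eigenvalues of $\E_{U_\bb}\bz\bz'$ lie between $1-\sqrt3/4>1/2$ and $16/15$.

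Form $G$ groups, each with $kD$ input series and one output series. Any remaining series consist of independent random signs. Group $g$ has a parameter $\bb_g\in\mathcal B$. Draw $g^*$ uniformly from $\{1,\dots,G\}$. Given $g^*$, the groups are independent, and group $g$ is built from variables $(\Lambda_t,\bz_t)$ as follows.
\begin{itemize}
\item If $g\ne g^*$, then $\Lambda_t=1$ and the $\bz_t$ are independent with law $U_{\bb_g}$.
\item If $g=g^*$, then $(\Lambda_t,\bz_t)$ is constant on each spell $\{lm_1,\dots,lm_1+m_1-1\}$, $l\in\mathbb Z$, and independent across spells. Here $\bz_t\sim U_{\bb_g}$ and, independently, $\Lambda_t=M_1$ with probability $M_1^{-2}$ and $\Lambda_t=0$ otherwise.
\end{itemize}
Let $e_t$ be independent fair signs, independent of the above. Given all these variables, let $f_{t+1}$ be independent signs with means $\bb_g'\bz_t/2$. The inputs at date $t$ are $\Lambda_te_t\bz_t$, and the output at date $t+1$ is $2\Lambda_te_tf_{t+1}$. Let $\F_t$ be generated by $g^*$ and all variables with date at most $t$.

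\medskip\noindent\textbf{b) Verifying the assumptions.}
The inputs are martingale differences, and the conditional mean of the output is $\bb_g'$ times the lagged inputs. So $\y_t=\bs A_1\y_{t-1}+\bu_t$ and (B2) holds. The nonzero rows of $\bs A_1$ are the $\bb_g'$, placed on disjoint supports. Hence (B4) holds, $\bs A_1$ has spectral norm $\theta\le1/4$, $\bs A_1^2=\bs0$ and $\y_t=\bu_t+\bs A_1\bu_{t-1}$.

Since $\E[\Lambda_t^2|g^*]=1$, the matrix $\bs\Sigma=\E[\bu_t\bu_t'|g^*]$ does not depend on $g^*$. It is block diagonal, and group $g$ contributes the blocks $\E\bz_t\bz_t'$ and $4-\E(\bb_g'\bz_t)^2$. Its eigenvalues lie in $[1/2,4]$. For $\bv=(\bv_1',\dots,\bv_p')'$, with $\bv_0=\bv_{p+1}=\bs0$, we have $\x_t'\bv=\sum_{h=1}^{p+1}(\bv_h+\bs A_1'\bv_{h-1})'\bu_{t-h}$. Thus $|\bv|_\Gamma^2\ge\frac12(\frac34)^2|\bv|_2^2$, which gives (B5).

The coordinates of $\y_t$ and $\bu_t$ in group $g$ are bounded by $3$ if $g^*\ne g$, and by $3M_1$ on the event $g^*=g$, which has probability $e^{-M_1^\alpha}$. They are therefore sub-Weibull($\alpha$), with a constant depending only on $\alpha$.

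For $h\ge1$, products of innovations from different groups have conditional mean zero given $\F_{t-h}$. If $i$ and $j$ are in group $g$, then $\E[u_{t,i}u_{t,j}|\F_{t-h}]=\Sigma_{ij}$ for $h>m_1$. For $2\le h\le m_1$ the same identity holds on $\{g^*\ne g\}$, so the $L^1$ norm of the difference is at most $8/G\le8e^{-h^\gamma}$. For $h\le1$ and any $i,j$, that norm is at most $8$. Hence \eqref{e:mmm} holds with $c=1$ and $H=8e(1+ka)\le Cn$. Example \ref{ex:mmm} gives (B1), and it also gives (A1)--(A3) when $ka\le1$.

\medskip\noindent\textbf{c) Bounding the information.}
Let the $\bb_g$ be independent and uniform on $\mathcal B$, and write $\bb=\bb_{g^*}$. Reveal $g^*$, the signs $e_t$ and all series outside group $g^*$. The remaining data are a function of these and of the records of the at most $5T/m_1$ spells that meet $[-p,T]$. The record of a spell is its $\Lambda$ and, if $\Lambda=M_1$, also its $\bz$ and its $m_1$ signs $f_{t+1}$. Given $\bb$ the records are independent, and the revealed variables are independent of $\bb$ and the records.

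The mutual information between $\bb$ and a record is at most the average relative entropy of the record with respect to any fixed law. For a spell with $\Lambda=M_1$, take $\bz$ uniform on the cube and, independently, the signs from a law $R$. Write $w=\bb'\bz$, and let $B_w$ be the law of a sign with mean $w/2$. The relative entropy is then at most
\[
-\log(1-\theta^2)+\E\,\KL(B_w^{\otimes m_1}\|R),\qquad\text{where }|w|\le1,\quad\E w^2\le2\theta^2 .
\]
The $\chi^2$ bound gives $\KL(B_w\|B_{w'})\le(w-w')^2$ for $w,w'\in[-1,1]$. If $m_1\theta^2\le1$, take $R=B_0^{\otimes m_1}$, so that the second term is at most $2m_1\theta^2$. Otherwise let $R$ be the mixture of the laws $B_{l/\sqrt{m_1}}^{\otimes m_1}$ over integers $|l|\le\sqrt{m_1}$, with weights proportional to $1/(1+l^2)$. Each weight is at least $1/(4+4l^2)$. Rounding $w\sqrt{m_1}$ toward zero gives $\KL(B_w^{\otimes m_1}\|R)\le1+\log(4+4m_1w^2)$. By Jensen's inequality, the total is at most $C\log(1+m_1\theta^2)$ in both cases.

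The law of $\Lambda$ does not depend on $\bb$, and $\Lambda=M_1$ with probability $M_1^{-2}$. So the mutual information between $\bb$ and the data is at most
\[
\frac{CT}{m_1M_1^2}\log(1+m_1\theta^2)\le Cc\,k\log n\le\tfrac14\log|\mathcal B|,
\]
by \eqref{e:fano} with $c$ small. For large $n$ we also have $\log2\le\frac14\log|\mathcal B|$. By Fano's inequality, every decoder of $\bb$ errs with probability at least $1/2$. An estimate at distance less than $\theta/2$ from $\bb$ decodes it correctly. The claimed bound therefore holds on average over the parameters, and hence for some choice of them.\qed

\subsection{Proof of Corollary \ref{c:minimax}}

Here $L\asymp\log n$ and $\kappa\asymp\kappa_0$. In both parts $\lambda_*\to0$, so $s\ge1$ eventually. Since $\log(1+x)\le x$, condition \eqref{e:fano} holds for every $k$ when $a=c'\lambda_*$ with $c'$ small.

(i) Theorem \ref{t:list} with $\eta=\lambda_*$ gives the upper bound. Theorem \ref{t:lower} with $k=\lfloor s\rfloor$ and $a=c'\lambda_*$ gives the lower bound. Now suppose that $\xi=s\kappa_0/T\to\infty$. Fix $A\ge1$ and take $a=A\lambda_*$ and $k=\lfloor sA^{-q}\rfloor$. Then $ka^q\le R_q$. Eventually $k\ge1$, because $s\to\infty$ if $q>0$. Condition \eqref{e:fano} follows from $\log(1+A^2\xi)\le c''A^{-q}\xi$ with a small $c''$, and this holds eventually. Hence $\liminf\mathfrak R/(s\lambda_*^2)\ge A^{2-q}/8$ for every $A$.

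(ii) For $k\le p$ we have $\bs A_k=\bs\Phi_k-\sum_{1\le j<k}\bs A_j\bs\Phi_{k-j}$. By induction, (A1) bounds $\max_i|\be_i|_1$ by a constant $R_1$. Apply Theorem \ref{t:lasso} with $\eta=\lambda/\sigma^2$, using $(q,R_q)$ if $s\le1/\lambda_*$ and $(1,R_1)$ otherwise. In either case $T\ge\kappa_0$ and \eqref{e:cond} holds for large $n$, because $\tau/\lambda_*\to0$ when $T$ exceeds a large power of $\log n$. For the lower bound take $k=\lfloor\min(s,1/\lambda_*)\rfloor$ and $a=c'\lambda_*$. Then $k\le n^{1-\varepsilon/2}$ and $ka\le1$, so Theorem \ref{t:lower} applies.\qed

\section{Auxiliary Lemmata}

\subsection{Concentration inequalities for martingales}

The two lemmas in this subsection are standard. The second is due to \citet{BT}.

\begin{lemma}\label{l:delay}
Let $Z_1,\dots,Z_T$ be adapted with values in $[0,B]$. For a delay $\ell\ge1$, put $Z_t^\circ=\E[Z_t|\F_{t-\ell}]$. For $z\ge1$, each of the inequalities
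\[
\sum_tZ_t^\circ\le2\sum_tZ_t+2\ell Bz,\qquad
\sum_tZ_t\le2\sum_tZ_t^\circ+\ell Bz,\qquad
\Big|\sum_t(Z_t-Z_t^\circ)\Big|\le B\sqrt{\ell Tz}
\]
fails with probability at most $2e^{-z}$.
\end{lemma}

\begin{proof}
Take $B=1$. On $[0,1]$ we have $e^{-x}\le1-x/2$ and $e^x\le1+2x$. So $\E[e^{\xi_t}|\F_{t-\ell}]\le1$ for $\xi_t=Z_t^\circ/2-Z_t$ and for $\xi_t=Z_t-2Z_t^\circ$. The sum of the $\xi_t$ over a residue class modulo $\ell$ therefore has exponential moment at most one. By convexity, $\E\exp(\ell^{-1}\sum_t\xi_t)\le1$, and Markov's inequality gives the first two claims.

The third claim is trivial if $\ell>T$. Otherwise each class has at most $2T/\ell$ dates. The same argument with Hoeffding's lemma gives $\E\exp(a\sum_t(Z_t-Z_t^\circ))\le\exp(a^2\ell T/4)$ for all real $a$, which implies the claim.
\end{proof}

\begin{lemma}\label{l:mart}
Suppose that (B2) and (B3) hold, and let $a_t$ be bounded and $\F_{t-1}$-measurable. Then $\E[\exp(a_tu_{t,i}-a_t^2\nu_{t,i}/2)|\F_{t-1}]\le1$. In particular, with probability at least $1-e^{-z}$,
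\[
\sum_{t=1}^Ta_tu_{t,i}\le\frac12\sum_{t=1}^Ta_t^2\nu_{t,i}+z .
\]
\end{lemma}

\begin{proof}
The derivative of $\log(1+x+x^2/2)-x+x^2/2$ is $x(2+x+x^2)/(2+2x+x^2)$, which has the sign of $x$. Hence
\begin{equation}\label{e:elem}
e^{x-x^2/2}\le1+x+x^2/2\qquad(x\in\R).
\end{equation}
Put $x=a_tu_{t,i}$, take conditional expectations and use $1+b\le e^b$. The last claim follows by iteration and Markov's inequality.
\end{proof}

\subsection{Properties of $\y_t$}

\begin{lemma}\label{l:good}
Suppose that (B1)--(B3) hold and $T\ge\kappa_0$. If $C_0$ is a large enough constant, there is an event $\G$ of probability at least $1-\delta/4$ on which, for all $i,j$ and $1\le t\le T$:
\begin{enumerate}
\item[(a)] $|\x_t|_\infty\le M$, $|\y_t|_\infty\le M$ and $\nu_{t,i}\le M^2$;
\item[(b)] $\|\E[\xb_t\xb_t'|\F_{t-m}]-\bs\Gamma\|_{\max}\le1/T$;
\item[(c)] $\sum_t(\nu_{t,i}+y_{t,i}^2)\le CT$;
\item[(d)] $\|T^{-1}\sum_t\x_t\x_t'-\bs\Gamma\|_{\max}\le CM^2\sqrt{m_0L/T}$;
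\item[(e)] if $T\ge L^{2/\alpha}\kappa_0$, then $\sum_tx_{t,j}^2\nu_{t,i}\le CTw_{i,j}^2$;
\item[(f)] if $T\ge L^{2/\alpha}\kappa_0$ and (B6) holds, then $w_{i,j}\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B3), $\|y_{t,i}\|_r\le Cr^{1/\alpha}$. Since $u_{t,i}=y_{t,i}-\E[y_{t,i}|\F_{t-1}]$,
\begin{equation}\label{e:nu}
\|\nu_{t,i}\|_r\le Cr^{2/\alpha},\qquad\E[\nu_{t,i}|\F_{t-1}]\le2\E[y_{t,i}^2|\F_{t-1}].
\end{equation}
Apply Markov's inequality with $r$ a large multiple of $L$. It shows that $\Pr(|y_{t,i}|>M)$ and $\Pr(\nu_{t,i}>M^2)$ are below any prescribed power of $e^{-L}$ once $C_0$ is large. The same is true of the right sides of (B1) and (B6) for $h\ge m_0$.

Let $[x]$ denote $x$ clipped to $[-M^2,M^2]$. Bounding truncation errors by the Cauchy--Schwarz inequality, we can fix $C_0$ so that each of the following variables has mean at most $e^{-10L}$:
\begin{itemize}
\item the indicator that (a) fails;
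\item the absolute entries of $\E[\xb_t\xb_t'|\F_{t-m}]-\bs\Gamma$;
\item $\big|\E\big[[y_{t-a,i}y_{t-b,j}]\,\big|\,\F_{t-a-m_0}\big]-\E y_{t-a,i}y_{t-b,j}\big|$, for $1\le a\le b\le p$;
\item $|\E[y_{t,i}^2|\F_{t-m_0}]-\E y_{t,i}^2|$ and $\E[x_{t,j}^2y_{t,i}^2\one\{|y_{t,i}|>M\}|\F_{t-1}]$;
\item under (B6), $|\E[y_{t-a,i}^4|\F_{t-a-m_0}]-\E y_{t-a,i}^4|$, for $0\le a\le p$.
\end{itemize}
There are at most $10e^{2L}$ such variables. Outside an event of probability $\delta/8$, all are at most $1/T$. This gives (a) and (b). The other claims follow from Lemma \ref{l:delay} with $z=CL$, at a further total cost of $\delta/8$.

For (c), take $Z_t=(\nu_{t,i}+y_{t,i}^2)\wedge2M^2$ and delay $m_0$. By \eqref{e:nu}, $Z_t^\circ\le C$, and $m_0M^2L\le CT$.

For (d), take $Z_t=[y_{t-a,i}y_{t-b,j}]+M^2$, the filtration $\{\F_{t-a}\}$ and delay $m_0$, and use the third inequality.

For (e), take $Z_t=\bar x_{t,j}^2(\nu_{t,i}\wedge M^2)$ and $\widetilde Z_t=\bar x_{t,j}^2(y_{t,i}^2\wedge M^2)$, with delay one. By \eqref{e:nu}, $Z_t^\circ\le2\widetilde Z_t^\circ+2/T$. The second inequality for $Z_t$ and the first for $\widetilde Z_t$ give $\sum_tZ_t\le8\sum_t\widetilde Z_t+CM^4L$, and here $M^4L\le CT$.

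For (f), take $Z_t=y_{t-a,i}^4\wedge M^4$, the filtration $\{\F_{t-a}\}$ and delay $m_0$. Then $\sum_ty_{t-a,i}^4\le CT+Cm_0M^4L\le CT$ for $0\le a\le p$. The Cauchy--Schwarz inequality now bounds $w_{i,j}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Adamek et~al.(2023)]{ASW} Adamek, R., Smeekes, S. and Wilms, I. (2023). Lasso inference for high-dimensional time series. \emph{Journal of Econometrics}, 235.

\bibitem[Agarwal et~al.(2012)]{ANW} Agarwal, A., Negahban, S. and Wainwright, M.~J. (2012). Stochastic optimization and sparse statistical recovery: an optimal algorithm for high dimensions. arXiv:1207.4421.

\bibitem[Basu and Michailidis(2015)]{BM} Basu, S. and Michailidis, G. (2015). Regularized estimation in sparse high-dimensional time series models. \emph{Annals of Statistics}, 43.

\bibitem[Belloni et~al.(2012)]{BCCH} Belloni, A., Chen, D., Chernozhukov, V. and Hansen, C. (2012). Sparse models and methods for optimal instruments with an application to eminent domain. \emph{Econometrica}, 80.

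\bibitem[Bercu and Touati(2008)]{BT} Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. \emph{Annals of Applied Probability}, 18.

\bibitem[Bourgain(2014)]{Bo} Bourgain, J. (2014). An improved estimate in the restricted isometry problem. In \emph{Geometric Aspects of Functional Analysis}. Springer.

\bibitem[Brugiapaglia et~al.(2020)]{BDJR} Brugiapaglia, S., Dirksen, S., Jung, H.~C. and Rauhut, H. (2020). Sparse recovery in bounded Riesz systems with applications to numerical methods for PDEs. arXiv:2005.06994.

\bibitem[Burstein et~al.(2026)]{BIK} Burstein, W., Iosevich, A. and Krause, B. (2026). Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568.

\bibitem[Csisz\'ar(1975)]{Cs} Csisz\'ar, I. (1975). $I$-divergence geometry of probability distributions and minimization problems. \emph{Annals of Probability}, 3.

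\bibitem[Davidson(1994)]{Da} Davidson, J. (1994). \emph{Stochastic Limit Theory}. Oxford University Press.

\bibitem[de~la Pe\~na et~al.(2004)]{DKL} de~la Pe\~na, V.~H., Klass, M.~J. and Lai, T.~L. (2004). Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. \emph{Annals of Probability}, 32.

\bibitem[Fort et~al.(2026)]{FJL} Fort, G., Juditsky, A. and Liang, J. (2026). Stochastic mirror descent under dependent observations. arXiv:2610.41251.

\bibitem[Gaillard and Wintenberger(2016)]{GW} Gaillard, P. and Wintenberger, O. (2016). Sparse accelerated exponential weights. arXiv:1610.05022.

\bibitem[Halder and Michailidis(2022)]{HM} Halder, S. and Michailidis, G. (2022). Optimal sparse estimation of high dimensional heavy-tailed time series. arXiv:2209.08771.

\bibitem[Haviv and Regev(2016)]{HR} Haviv, I. and Regev, O. (2016). The restricted isometry property of subsampled Fourier matrices. In \emph{Proceedings of SODA}.

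\bibitem[Ilandarideva et~al.(2022)]{IBJP} Ilandarideva, S., Bekri, Y., Juditsky, A. and Perchet, V. (2022). Stochastic mirror descent for large-scale sparse recovery. arXiv:2210.12882.

\bibitem[Kock and Callot(2015)]{KC} Kock, A.~B. and Callot, L. (2015). Oracle inequalities for high dimensional vector autoregressions. \emph{Journal of Econometrics}, 186.

\bibitem[Kock et~al.(2024)]{KPS} Kock, A.~B., Pedersen, R.~S. and S{\o}rensen, J.~R.-V. (2024). Data-driven tuning parameter selection for high-dimensional vector autoregressions. arXiv:2403.06657.

\bibitem[Lesigne and Voln\'y(2001)]{LV} Lesigne, E. and Voln\'y, D. (2001). Large deviations for martingales. \emph{Stochastic Processes and their Applications}, 96.

\bibitem[Masini et~al.(2022)]{MMM} Masini, R.~P., Medeiros, M.~C. and Mendes, E.~F. (2022). Regularized estimation of high-dimensional vector autoregressions with weakly dependent innovations. \emph{Journal of Time Series Analysis}, 43. arXiv:1912.09002.

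\bibitem[Mendes and Lopes(2023)]{ML} Mendes, E.~F. and Lopes, F. (2023). Concentration inequalities for high-dimensional linear processes with dependent innovations. arXiv:2307.12395.

\bibitem[Negahban et~al.(2012)]{NRWY} Negahban, S., Ravikumar, P., Wainwright, M.~J. and Yu, B. (2012). A unified framework for high-dimensional analysis of $M$-estimators with decomposable regularizers. \emph{Statistical Science}, 27.

\bibitem[Raskutti et~al.(2011)]{RWY} Raskutti, G., Wainwright, M.~J. and Yu, B. (2011). Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. \emph{IEEE Transactions on Information Theory}, 57.

\bibitem[Rudelson and Zhou(2013)]{RZ} Rudelson, M. and Zhou, S. (2013). Reconstruction from anisotropic random measurements. \emph{IEEE Transactions on Information Theory}, 59.

\bibitem[Wang and Tsay(2023)]{WT} Wang, D. and Tsay, R.~S. (2023). Rate-optimal robust estimation of high-dimensional vector autoregressive models. \emph{Annals of Statistics}, 51.

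\bibitem[Wong et~al.(2020)]{WLT} Wong, K.~C., Li, Z. and Tewari, A. (2020). Lasso guarantees for $\beta$-mixing heavy-tailed time series. \emph{Annals of Statistics}, 48.

\bibitem[Ziemann and Tu(2022)]{ZT} Ziemann, I. and Tu, S. (2022). Learning with little mixing. arXiv:2206.08269.

\end{thebibliography}
\end{document}
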